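\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,geometry,cite,microtype}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\cost}{cost}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\BB}{\mathcal B}
\allowdisplaybreaks
\title{Stability at Every Scale Implies\\ Mubayi's Supersaturation Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
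Let $F$ be a $k$-graph with $f$ vertices, and let $h_F(n,q)$ be the least
number of copies of $F$ forced by $\ex(n,F)+q$ edges on $n$ vertices.
Mubayi conjectured that, for stable $F$, each of the $q$ extra edges costs
at least as much as the cheapest single edge. This is false in general.
We prove a corrected form in every uniformity. Suppose that the extremal
$k$-graphs are blow-ups of a fixed pattern with all parts of linear size.
Mubayi's hypothesis then gives stability at the scales $1$ and $n^k$.
We show that the conjecture holds if $F$ is also stable at the scales
$n,\ldots,n^{k-1}$. In that case $h_F(n,q)=\Theta(qn^{f-k})$ for all $q$,
and we determine $h_F(n,q)$ asymptotically for all $q=o(n^k)$.
The results apply to all $k$-graphs that are degree-stable with respect to
such a pattern, and to expansions of color-critical graphs.
The intermediate scales cannot be omitted: we construct a stable
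counterexample whose extremal $3$-graph is complete bipartite.

\medskip\noindent\emph{Keywords:} supersaturation; hypergraph;
Tur\'an number; stability; Fano plane.
\end{abstract}

\section{Introduction}
A $k$-graph is a family of $k$-element subsets of a finite vertex set.
Graphs are the case $k=2$. Throughout, $k\ge2$ and $F$ is a fixed
$k$-graph with $f$ vertices. The Tur\'an number $\ex(n,F)$ is the maximum
size of an $F$-free $k$-graph of order $n$. The $F$-free $k$-graphs of
this order and size are called extremal. The subject began with
Tur\'an's solution of the problem for cliques~\cite{Turan}.

Any larger $k$-graph contains $F$, and the supersaturation problem is to
find out how often. Let $N_F(H)$ be the number of embeddings of $F$ in $H$.
We call them copies, so copies are labelled in every uniformity.
Write $h_F(n,q)$ for the minimum of $N_F(H)$ over $k$-graphs $H$ with $n$
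vertices and $\ex(n,F)+q$ edges. A $k$-graph attaining it is a
\emph{minimizer}. Write $t_F(n,q)$ for the same minimum when $H$ must
contain an extremal $k$-graph, and put $c(n,F)=t_F(n,1)$.
Then $t_F(n,q)$ is at least as large as both $h_F(n,q)$ and $q\,c(n,F)$.

The first results, for triangles and cliques, are due to Rademacher,
Erd\H os~\cite{Erdos62}, and Lov\'asz and Simonovits~\cite{LS}.
A graph is \emph{color-critical} if the removal of some edge reduces its
chromatic number. For such graphs, Mubayi~\cite{Mubayi1} obtained
$h_F(n,q)\ge q\,c(n,F)$ in a range $q\le\delta n$.
Pikhurko and Yilma~\cite{PY} strengthened this to $h_F(n,q)=t_F(n,q)$,
and they found $h_F(n,q)$ asymptotically for $q=o(n^2)$.
Mubayi~\cite{Mubayi2} also treated several hypergraphs, each by its own
argument. For the Fano plane he proved the same inequality for
$q\le\delta n^2$.

Mubayi asked for a principle that turns stability and an exact Tur\'an
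theorem into a counting theorem. Say that $F$ is \emph{stable} if, for
large $n$, it has one extremal $k$-graph up to isomorphism, and all
$F$-free $k$-graphs with $\ex(n,F)-o(n^k)$ edges are within $o(n^k)$ edge
changes of it.

\begin{conj}[Mubayi~\cite{Mubayi2}]\label{conj}
If $F$ is stable and not $k$-partite, then $h_F(n,q)\ge q\,c(n,F)$ for
every fixed $q\ge1$ and all sufficiently large $n$.
\end{conj}

Ma and Yuan~\cite{MY} disproved the conjecture for graphs.
Chen and Yuan~\cite{CY} gave non-stable graphs with $h_F(n,1)<c(n,F)$ for
infinitely many $n$. Li, Liu, Liu and Wang~\cite{LLLW} showed that the
conjecture can fail by any constant factor in any uniformity.
Zhang, Liu, Tang and Hong~\cite{ZLTH} then made the ratio
$h_F(n,q)/(q\,c(n,F))$ tend to zero, in ranges of $q$ that pass $n^{k-1}$.
In each of the stable examples, the extremal $k$-graph has a few
exceptional vertices of full degree.

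We prove a principle of the kind that Mubayi asked for.
It has two hypotheses. The extremal $k$-graphs must have no exceptional
vertices, and stability must hold at every power of $n$.
The examples above show that the first hypothesis is needed.
We give a new example to show that the second cannot be dropped.

\medskip\noindent\textbf{Stability at every scale.}
A \emph{pattern} $P$ is a nonempty family of $k$-element multisets on
$[r]=\{1,\ldots,r\}$; compare~\cite{Pattern}.
Given a partition $V_1,\ldots,V_r$, the \emph{type} of a set is the
multiset of the parts of its vertices. The $k$-sets whose types lie in
$P$ form a \emph{$P$-construction}, or simply a construction.
Let $p(n)$ be the largest size of a construction on $n$ vertices.
A construction of this size is \emph{optimal}.
Let $\dist(H)$ be the minimum of $|H\sd T|$ over constructions $T$ on $V(H)$.

A construction with parts of sizes $y_1n,\ldots,y_rn$ has edge density
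$\lambda_P(y)+O(1/n)$, where
\[
\lambda_P(y)=k!\sum_{\tau\in P}\prod_{i=1}^r\frac{y_i^{\tau_i}}{\tau_i!}
\]
and $\tau_i$ is the multiplicity of $i$ in $\tau$.
We call $P$ \emph{proper} if $\lambda_P$ has only one maximizer $x$ on
the standard simplex, up to automorphisms of $P$, and every $x_i$ is positive.

\begin{defi}\label{def}
Let $P$ be a proper pattern such that all constructions are $F$-free.
We say that $F$ is \emph{stable at scale $n^j$} if for every $\eps>0$
there is $\delta>0$ such that, for large $n$, every $F$-free $k$-graph
$H$ on $n$ vertices satisfies
\begin{equation}\label{eq:scale}
e(H)\ge p(n)-\delta n^j\quad\Longrightarrow\quad\dist(H)\le\eps n^j.
\end{equation}
We call $F$ \emph{fully stable} if this holds for $j=0,1,\ldots,k$.
We call $F$ \emph{locally stable} if, for each $s\in[k]$, it holds with
$j=k-s$ for those $H$ that differ from an optimal construction only in
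$k$-sets containing one common $s$-set.
\end{defi}

Scale $n^0$ says that the extremal $k$-graphs are the optimal
constructions. Scale $n^k$ is ordinary stability.
So, when the extremal $k$-graphs are constructions, the hypothesis of
Conjecture~\ref{conj} supplies exactly these two scales.
Our main theorem converts full stability into a count of copies.

\begin{theorem}\label{thm:main}
Let $P$ be a proper pattern such that all constructions are $F$-free.
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $F$ is fully stable.
\item $F$ is stable at scale $n^k$ and locally stable.
\item There are $c,C>0$ such that, for large $n$, every $k$-graph $H$ on
$n$ vertices satisfies
\begin{equation}\label{eq:main}
c\dist(H)\le p(n)-e(H)+C\,\frac{N_F(H)}{n^{f-k}}.
\end{equation}
\end{enumerate}
If they hold, then for large $n$ we have $\ex(n,F)=p(n)$ and
$h_F(n,q)=\Theta(qn^{f-k})$, uniformly for $1\le q\le\binom nk-p(n)$.
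\end{theorem}

\noindent\textbf{Exact results.}
The range of our exact result depends on the cost of unbalancing the parts.
A construction is \emph{$\xi$-balanced} if
$\bigl||V_i|/n-x_i\bigr|\le\xi$ for all $i$, after its parts are renamed
by an automorphism of $P$. For $1\le a\le k-1$, consider this condition.
\begin{enumerate}[label=$(\mathrm Q_a)$]
\item There is $\xi>0$ such that every large $\xi$-balanced construction
$T$ can be made optimal by moving $O\bigl((p(n)-e(T))/n^{a-1}\bigr)$
vertices between parts.
\end{enumerate}
By Lemma~\ref{lem:Q}, $(\mathrm Q_1)$ holds whenever the maximum of
$\lambda_P$ is nondegenerate.

\begin{theorem}\label{thm:exact}
Let $F$ be fully stable. For every fixed $q$ and all large $n$, every
minimizer contains an extremal $k$-graph as a spanning subgraph. Hence
\[
h_F(n,q)=t_F(n,q)\ge q\,c(n,F),
\]
and Conjecture~\ref{conj} holds for $F$.
Suppose also that $P$ satisfies $(\mathrm Q_a)$ and that any two edges of
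$F$ share at most $k-a$ vertices. Then there is $\delta>0$ such that the
same conclusions hold for all $1\le q\le\delta n^a$.
\end{theorem}

For $a=1$ the condition on $F$ is automatic. The triangle shows that a
linear range is best possible in general~\cite{LS}.

\medskip\noindent\textbf{Asymptotic results.}
For larger $q$ it may pay to rebuild all edges through a small set.
Let $\Omega$ be a disjoint union of intervals $\Omega_1,\ldots,\Omega_r$
of lengths $x_1,\ldots,x_r$. A \emph{link of order $s\in[k]$} is a pair
$L=(S,\Lambda)$. Here $S$ is a set of $s$ new vertices, each assigned to
a part, and $\Lambda\subseteq\Omega^{k-s}$ is symmetric and measurable.
We regard $\Omega^0$ as one point of measure $1$.
The link defines a $k$-graph on $S\cup\Omega$. A set
$S\cup\{y_1,\ldots,y_{k-s}\}$ is an edge if $(y_1,\ldots,y_{k-s})\in\Lambda$.
Any other $k$-set is an edge if its type lies in $P$.

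Let $\Lambda_0$ be the choice of $\Lambda$ for which all $k$-sets follow
$P$. Put $\gain(L)=(|\Lambda|-|\Lambda_0|)/(k-s)!$.
Let $\cost(L)$ be the measure of the embeddings of $F$ whose image
contains $S$. That is, we sum over all choices of preimages for the
vertices of $S$, and take the measure in $\Omega^{f-s}$ of the extensions.
Define
\begin{align*}
\gamma_s&=\inf\Bigl\{\frac{\cost(L)}{\gain(L)}:
 L\text{ has order at least }s,\ \gain(L)>0\Bigr\},\\
\Gamma_s(\beta)&=\inf\Bigl\{\sum_i\cost(L_i)
 +\gamma_{s+1}\max\Bigl(0,\beta-\sum_i\gain(L_i)\Bigr)\Bigr\}
 \qquad(s<k).
\end{align*}
The second infimum is over finite, possibly empty, lists of links of order $s$.

\begin{theorem}\label{thm:asym}
Let $F$ be fully stable. Then $0<\gamma_1\le\cdots\le\gamma_k$, and the
following hold for $1\le s\le k-1$.
\begin{enumerate}[label=(\roman*)]
\item If $1\le q=o(n)$, then $h_F(n,q)=(\gamma_k+o(1))\,qn^{f-k}$.
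\item If $n^{k-s}\ll q\ll n^{k-s+1}$, then
$h_F(n,q)=(\gamma_s+o(1))\,qn^{f-k}$.
\item If $q=(\beta+o(1))n^{k-s}$ with $\beta>0$, then
$h_F(n,q)=(\Gamma_s(\beta)+o(1))\,n^{f-s}$.
\end{enumerate}
\end{theorem}

Every sequence $q=o(n^k)$ has a subsequence in one of these ranges.
So the theorem gives the asymptotics for all such $q$.
In particular, Mubayi's inequality is asymptotically true for all
$q=o(n^{k-s+1})$ if and only if $\gamma_s=\gamma_k$.
For graphs, Theorems~\ref{thm:exact} and~\ref{thm:asym} correspond to the
results of~\cite{PY}.

\medskip\noindent\textbf{Applications and a counterexample.}
Following Liu, Mubayi and Reiher~\cite{LMR}, call $F$
\emph{degree-stable} with respect to $P$ if, for some $\eps>0$, every
large $F$-free $k$-graph with minimum degree at least
$(\lambda_P(x)-\eps)\binom{n-1}{k-1}$ is a subgraph of a construction.
Many exact Tur\'an theorems are known in this form; see~\cite{LMR,HLZ}.
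The expansion $Q^{+k}$ of a graph $Q$ is formed by adding $k-2$ private
vertices to each edge.

\begin{corollary}\label{cor}
Let $P$ be proper, and suppose that all constructions are $F$-free.
If $F$ is degree-stable with respect to $P$, then it is fully stable.
The following are fully stable, and they satisfy
$h_F(n,q)=t_F(n,q)\ge q\,c(n,F)$ in the stated ranges for some $\delta>0$:
\begin{enumerate}[label=(\roman*)]
\item $F_5=\{123,124,345\}$ and $F_{3,2}=\{123,145,245,345\}$, for $q\le\delta n$;
\item the Fano plane, for $q\le\delta n^2$;
\item $Q^{+k}$, where $Q$ is color-critical and $\chi(Q)>k$, for $q\le\delta n^{k-1}$.
\end{enumerate}
For the Fano plane, $h_F(n,q)=(105/8+o(1))\,qn^4$ whenever $1\le q=o(n^3)$.
\end{corollary}

Expansions of color-critical graphs are also studied in~\cite{ZLHXH}.
We include (iii) as an illustration and claim no priority for it.

Let $\BB(n)$ be the $3$-graph of all triples that meet both sides of a
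balanced bipartition of $n$ vertices.

\begin{theorem}\label{thm:counter}
There is a stable $3$-graph $F$, not $3$-partite, whose unique extremal
$3$-graph is $\BB(n)$ for all large $n$, and such that for every fixed $q$
\[
h_F(n,q)\le\Bigl(\frac{q+2}{3}+o(1)\Bigr)c(n,F).
\]
Thus Conjecture~\ref{conj} fails for $F$ for every $q\ge2$.
\end{theorem}

This cannot happen for graphs. If the Tur\'an graph is extremal for all
large $n$, then $F$ is color-critical and \cite{Mubayi1} applies.

\medskip\noindent\textbf{Notation and proof outline.}
We identify a $k$-graph with its edge set. We write $e(H)$ for its size
and $H[R]$ for the subgraph induced by $R$. Put $\mu=\min_i x_i$.
The relation $u\ll v$ means $u=o(v)$. Implicit constants may depend on
$F$ and $P$.

As in~\cite{Mubayi1,Mubayi2}, we start from the removal lemma and a
nearest construction. We then group the changed $k$-sets around minimal
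sets of large degree, which we call kernels. Distinct kernels hardly
interact, and a single kernel can be handled by sampling.
The exchange argument for Theorem~\ref{thm:exact} is in the spirit
of~\cite{PY}. Local criteria for strong forms of stability, for
$F$-free or for graph problems, appear in~\cite{LMR,PST}.

Section~\ref{sec:tools} contains preliminary lemmas.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.
Sections~\ref{sec:exact} and~\ref{sec:asym} deduce
Theorems~\ref{thm:exact} and~\ref{thm:asym}.
The counterexample is in Section~\ref{sec:counter}, and
Corollary~\ref{cor} is proved in Section~\ref{sec:further}.

\section{Structural tools}\label{sec:tools}
We recall the removal lemma and prove two facts about constructions.

\begin{theorem}[Hypergraph removal lemma~\cite{Gowers,NRS,RS}]\label{thm:removal}
For every $F$ and $\eps>0$ there is $\delta>0$ such that, for large $n$,
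every $n$-vertex $k$-graph with at most $\delta n^f$ copies of $F$ can be
made $F$-free by deleting at most $\eps n^k$ edges.
\end{theorem}

Suppose that $F$ lies in a blow-up of a $k$-graph $F_0$.
By a theorem of Erd\H os~\cite{Erdos64}, an $F$-free $k$-graph has
$o(n^{v(F_0)})$ copies of $F_0$. Hence
\begin{equation}\label{eq:blow}
\text{every $F$-free $k$-graph can be made $F_0$-free by deleting $o(n^k)$ edges.}
\end{equation}

Let $P$ be proper. By compactness of the simplex, every construction with
$p(n)-o(n^k)$ edges is $o(1)$-balanced. We use this fact repeatedly.

\begin{lemma}\label{lem:rigid}
There is $c_1>0$ such that the following holds for large $n$.
Let $T,T'$ be constructions on the same $n$ vertices. Suppose that all
parts of $T$ have size at least $\mu n/2$ and $|T\sd T'|<c_1n^{k-1}$.
Then the two partitions agree up to an automorphism of $P$.
\end{lemma}
\begin{proof}
Let $P_i$ be the family of $(k-1)$-multisets that form a member of $P$
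together with $i$. If $P_i=P_j$ and $i\ne j$, then the $i$th and $j$th
partial derivatives of $\lambda_P$ coincide. Moving the weight $x_j$ to
part $i$ then gives a maximizer with a zero coordinate. So the $P_i$ are distinct.

Let the partitions be $(V_i)$ and $(V_i')$. For each $i$, choose
$\sigma(i)$ such that $W_i=V_i\cap V'_{\sigma(i)}$ has size at least
$\mu n/(2r)$. Each type $\tau$ in $T$ is realized by $\Omega(n^k)$ subsets
of $\bigcup_iW_i$, and their type in $T'$ is $\sigma(\tau)$.
Thus $\tau\in P$ if and only if $\sigma(\tau)\in P$.
If $\sigma(i)=\sigma(j)$, this gives $P_i=P_j$, so $i=j$.
Hence $\sigma$ is an automorphism, and we may assume it is the identity.
A vertex of $V_i\cap V_j'$ with $i\ne j$ would lie in $\Omega(n^{k-1})$
members of $T\sd T'$, since $P_i\ne P_j$. For small $c_1$ there is no such vertex.
\end{proof}

\begin{lemma}\label{lem:Q}
\begin{enumerate}[label=(\roman*)]
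\item If the Hessian of $\lambda_P$ on the simplex is negative definite
at $x$, then $P$ satisfies $(\mathrm Q_1)$.
\item The pattern of all $k$-subsets of $[r]$, where $r\ge k$, satisfies
$(\mathrm Q_{k-1})$. The pattern of $\BB(n)$ satisfies $(\mathrm Q_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A construction with parts of sizes $y_in$ has $n^k\phi_n(y)$ edges,
where the polynomial $\phi_n$ tends to $\lambda_P/k!$ coefficientwise.
In a fixed small neighborhood of $x$, it has a maximizer $y^*=x+o(1)$, and
$\phi_n(y^*)-\phi_n(y)=\Theta(\|y-y^*\|^2)$.
Rounding $ny^*$ gives $p(n)\ge n^k\phi_n(y^*)-O(n^{k-2})$.
So a nearly balanced construction with $p(n)-d$ edges has part sizes
within $O(1+\sqrt d)$ of $ny^*$. This includes the optimal ones.
If $d\ge1$, then $O(1+\sqrt d)=O(d)$ moves suffice.

(ii) If two parts differ in size by at least two, then moving a vertex
from the larger to the smaller gains $\Omega(n^{k-2})$ edges.
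\end{proof}

\section{The stability theorem with counting}\label{sec:main}
In this section $P$ is proper and all constructions are $F$-free.
We first study changes through one set. We then decompose an arbitrary
set of changes and prove Theorem~\ref{thm:main}.

\subsection{Changes through one set}
\begin{lemma}\label{lem:one}
Suppose that $F$ is locally stable. For all $s\in[k]$ and $0<\eta\le1$
there is $\kappa\in(0,1)$ such that the following holds for large $n$.
Let $T$ be a $\kappa$-balanced construction, and let $S$ be an $s$-set.
Let $G$ agree with $T$ on all $k$-sets that do not contain $S$.
Let $\mathcal T$ consist of $T$ and, if $s=1$, the constructions obtained
by moving the vertex of $S$ to another part.
If $|G\sd T'|\ge\eta n^{k-s}$ for all $T'\in\mathcal T$, then
\[
e(G)\le e(T)-\kappa n^{k-s}\qquad\text{or}\qquad N_F(G)\ge\kappa n^{f-s}.
\]
\end{lemma}
\begin{proof}
Put $\eps=\min\{\eta,c_1\}/3$, and let $\delta$ be given by local
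stability for $s$ and $\eps$. Choose $m$ large, and then $\kappa$ small.
Assume that $e(G)>e(T)-\kappa n^{k-s}$.

Let $m_1,\ldots,m_r$ be the part sizes of an optimal construction on $m$
vertices, named so that $m_i/m$ is close to $x_i$.
Choose uniformly at random a set $R\supseteq S$ with $|R\cap V_i|=m_i$
for all $i$. Then $T[R]$ is optimal.

Let $\mathcal A$ be a family of $k$-sets containing $S$, and let $Z$ count
its members inside $R$. Each member lies in $R$ with probability
$(1+o(1))(m/n)^{k-s}$, where $o(1)$ tends to zero as $m\to\infty$ and
$\kappa\to0$. For two members that meet only in $S$, the probability that
both lie in $R$ is $1+O(1/m)$ times the product. The other pairs
contribute $O(m^{2(k-s)-1})$ to the second moment if $s<k$, and $Z$ is
constant if $s=k$. Chebyshev's inequality shows that $Z/m^{k-s}$ is
concentrated near $|\mathcal A|/n^{k-s}$.
Apply this to $G\setminus T$, to $T\setminus G$, and to each $G\sd T'$.
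With probability at least $1/2$,
\begin{equation}\label{eq:sample}
e(G[R])\ge p(m)-\delta m^{k-s},\qquad
|G[R]\sd T'[R]|\ge\tfrac12\eta\, m^{k-s}\quad(T'\in\mathcal T).
\end{equation}

Suppose that \eqref{eq:sample} holds and $G[R]$ is $F$-free.
Local stability gives a construction $T''$ on $R$ with
$|G[R]\sd T''|\le\eps m^{k-s}$.
If $s\ge2$, then $|T[R]\sd T''|\le2m^{k-2}$, so $T''=T[R]$ by
Lemma~\ref{lem:rigid}. If $s=1$, then $T[R]$ and $T''$ differ in at most
$\eps m^{k-1}$ edges on $R\setminus S$. By the same lemma their partitions
agree there, so $T''=T'[R]$ for some $T'\in\mathcal T$.
Both cases contradict \eqref{eq:sample}.

Thus $G[R]$ contains $F$ with probability at least $1/2$.
Every copy of $F$ in $G$ contains $S$, because $T$ is $F$-free.
So it lies in $R$ with probability at most $(2m/(\mu n))^{f-s}$.
This gives $N_F(G)\ge\frac12(\mu n/(2m))^{f-s}\ge\kappa n^{f-s}$.
\end{proof}

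\subsection{Kernels}
Let $H$ be a $k$-graph, let $T$ be a construction on $V(H)$, and put
$D=H\sd T$. Fix constants $0<\eta_0\le\cdots\le\eta_k=1$, and let
\[
\theta_s=\max_{0\le i<s}\ \eta_i/\eta_{i+1}.
\]
A set $S$ of size $s\le k$ is \emph{heavy} if at least $\eta_sn^{k-s}$
members of $D$ contain it. A \emph{kernel} is an inclusion-minimal heavy set.
Every member of $D$ is heavy, so it contains a kernel.

For a kernel $S$, let $H_S$ agree with $H$ on the $k$-sets containing $S$
and with $T$ on all others. Put $g_S=e(H_S)-e(T)$.
Sums over $S$ run over all kernels, and $s$ denotes $|S|$.

\begin{lemma}\label{lem:kernel}
There is $K=K(F)$ such that, if $|D|<\eta_0n^k$, then
\begin{enumerate}[label=(\roman*)]
\item $|D|\le\sum_Sn^{k-s}$ and $\sum_S\eta_sn^{k-s}\le2^k|D|$;
\item $e(H)-e(T)\le\sum_S\bigl(g_S+K\theta_sn^{k-s}\bigr)$;
\item $N_F(H)\ge\sum_SN_S$, where
$N_S=\max\{0,\ N_F(H_S)-K\theta_sn^{f-s}\}$.
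\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because each member of $D$ contains between $1$ and $2^k$ kernels.

Fix a kernel $S$ and $\ell\in\{k,f\}$. We claim that only
$O(\theta_sn^{\ell-s})$ sets of size $\ell$ contain $S$ and another
kernel $S'$. Fix $I=S\cap S'$ and $s'=|S'|$, and put $i=|I|$.
Then $I$ is a proper subset of both kernels. So $i<\min\{s,s'\}$, and $I$
is not heavy. By double counting, the number of heavy $s'$-sets
containing $I$ is at most
\[
\frac{2^k\eta_in^{k-i}}{\eta_{s'}n^{k-s'}}
\le2^k\frac{\eta_i}{\eta_{i+1}}\,n^{s'-i}\le2^k\theta_sn^{s'-i}.
\]
Each $S\cup S'$ lies in at most $n^{\ell-s-s'+i}$ sets of size $\ell$.
Summing over $I$ and $s'$ proves the claim.

A member of $D$ with exactly one kernel contributes equally to
$e(H)-e(T)$ and to $\sum_Sg_S$. A member with $j\ge2$ kernels causes an
error less than $j$. So the claim with $\ell=k$ gives (ii).

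Every copy of $F$ in $H_S$ contains $S$. Suppose that its vertex set $R$
contains no other kernel. Then every member of $D$ inside $R$ contains
$S$, so $H[R]=H_S[R]$. Hence it is a copy in $H$. Different kernels give
different such copies. The claim with $\ell=f$ gives (iii).
\end{proof}

\subsection{The counting inequality}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (c) implies (a), and (a) implies (b). Assume (b).

We choose the constants downward, starting from $\eta_k=1$.
Given $\eta_s$, let $\kappa_s$ be the constant of Lemma~\ref{lem:one}.
Then choose $\eta_{s-1}\le\eta_s$ so small that
$\eta_{s-1}/\eta_s\le\kappa_j/(2K)$ for all $j\ge s$.
It follows that $K\theta_s\le\kappa_s/2$ for every $s$.
Put $\kappa=\min_s\kappa_s$.

Let $T$ be a construction nearest to $H$. By Theorem~\ref{thm:removal}
and stability at scale $n^k$, there is $\zeta>0$ with the following
property. If $N_F(H)\le\zeta n^f$ and $e(H)\ge p(n)-\zeta n^k$, then
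$|D|<\eta_0n^k$ and $T$ is $\kappa$-balanced.
If one of these two assumptions fails, then \eqref{eq:main} is trivial
for $c\le\min\{\zeta,1\}$ and $C\ge2/\zeta$. So assume that both hold.

Let $S$ be a kernel. Then $|H_S\sd T|\ge\eta_sn^{k-s}$.
If $s=1$, moving the vertex of $S$ affects only the $k$-sets containing
it, and cannot bring $T$ closer to $H$. Hence Lemma~\ref{lem:one} applies
to $H_S$. Either $g_S\le-\kappa_sn^{k-s}$, or
$N_S\ge\kappa_sn^{f-s}/2$. Since $g_S\le n^{k-s}$, both cases give
\[
\frac4\kappa\cdot\frac{N_S}{n^{f-k}}-g_S\ge\kappa_sn^{k-s}.
\]
Sum over the kernels and apply Lemma~\ref{lem:kernel}. We obtain
\[
\frac4\kappa\cdot\frac{N_F(H)}{n^{f-k}}+e(T)-e(H)
\ge\sum_S(\kappa_s-K\theta_s)n^{k-s}\ge\frac\kappa2|D|.
\]
As $e(T)\le p(n)$, this proves (c).

By \eqref{eq:main}, a $k$-graph with $p(n)+q$ edges has at least
$qn^{f-k}/C$ copies of $F$. So $\ex(n,F)=p(n)$.
Conversely, every edge lies in $O(n^{f-k})$ copies.
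Adding any $q$ edges to an optimal construction therefore gives
$h_F(n,q)=O(qn^{f-k})$.
\end{proof}

Combining this upper bound with \eqref{eq:main}, we see that for fully stable $F$
\begin{equation}\label{eq:close}
\text{every minimizer $H$ satisfies }\dist(H)=O(q).
\end{equation}

\section{Exact supersaturation}\label{sec:exact}
We show that a minimizer can be improved unless it contains an optimal
construction.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
When $q$ is fixed, put $a=1$. Let $H$ be a minimizer and $T$ a nearest
construction. Write
\[
E^+=H\setminus T,\qquad E^-=T\setminus H,\qquad w=|E^-|+p(n)-e(T).
\]
Then $|E^+|=q+w$, and $|E^+|=O(q)$ by \eqref{eq:close}.
In particular, $T$ is $o(1)$-balanced. It suffices to prove $w=0$.
Suppose that $w\ge1$.

Let $\Delta$ be the least number of vertices that must be moved to make
$T$ optimal. If $q$ is fixed, then $\Delta=o(n)$.
Under $(\mathrm Q_a)$ we have $\Delta=O(w/n^{a-1})$.
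Fix a small $\eps>0$. In both cases, for small $\delta$ and large $n$,
\begin{equation}\label{eq:small}
|E^+|\,\Delta/n\le\eps w,\qquad |E^+|\,|E^-|/n^a\le\eps w.
\end{equation}
Only the numbers of vertices moved between parts matter, so choose these
vertices at random. On average, $O(|E^+|\Delta/n)$ members of $E^+$
contain a moved vertex. Fix a choice for which there are at most $w$ such
members, and let $T_0$ be the resulting optimal construction.
Take $E'\subseteq E^+$ with $|E'|=q$ and no moved vertex.
Then $H'=T_0\cup E'$ has $p(n)+q$ edges.

A copy of $F$ in $H'$ that is not in $T\cup E'$ contains an edge of $E'$
and also a moved vertex. Thus
\[
N_F(H')\le N_F(T\cup E')+O(q\Delta n^{f-k-1}).
\]
By Lemma~\ref{lem:one} with $s=k$, there is $\kappa>0$ such that adding
any one edge to $T$ creates at least $\kappa n^{f-k}$ copies. Thus
\[
N_F(T\cup E')\le N_F(T\cup E^+)-\kappa wn^{f-k}.
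\]
A copy in $T\cup E^+$ that is not in $H$ uses an edge of $E^+$ and an
edge of $E^-$. These two edges cover at least $k+a$ vertices. Thus
\[
N_F(T\cup E^+)\le N_F(H)+O\bigl(|E^+|\,|E^-|\,n^{f-k-a}\bigr).
\]
Adding the three inequalities and using \eqref{eq:small} gives
$N_F(H')\le N_F(H)-(\kappa-O(\eps))wn^{f-k}$.
For small $\eps$, this contradicts the choice of $H$.
\end{proof}

\section{Asymptotic supersaturation}\label{sec:asym}
Let $F$ be fully stable. The first lemma realizes a given collection of
links. The second extracts a collection of links from a minimizer.

\begin{lemma}\label{lem:build}
Fix links $L_1,\ldots,L_t$ of orders $s_1,\ldots,s_t$.
Let $\ell_i=\ell_i(n)$ be nonnegative integers with $\ell_i=o(n^{s_i})$.
There is an $n$-vertex $k$-graph $H$ with
\[
e(H)=p(n)+\sum_i\ell_i(\gain(L_i)+o(1))n^{k-s_i},\qquad
N_F(H)\le\sum_i\ell_i(\cost(L_i)+o(1))n^{f-s_i}.
\]
\end{lemma}
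\begin{proof}
Take an optimal construction $T$. Assign to each vertex of $V_j$ an
independent uniform point of $\Omega_j$.
Let $S$ be an $s_i$-set with the same type as the set in $L_i$.
Define $T_{S,i}$ by using $L_i$, and the assigned points, to decide which
$k$-sets containing $S$ are edges. By the second moment method, we can
fix the points so that
\[
e(T_{S,i})-e(T)=(\gain(L_i)+o(1))n^{k-s_i},\qquad
N_F(T_{S,i})=(\cost(L_i)+o(1))n^{f-s_i}.
\]
This holds for all such $S$ at once, since changing $S$ affects only the
error terms.

For each $i$, choose $\ell_i$ such sets independently and uniformly.
Call them roots. For $\ell\in\{k,f\}$, count the triples formed by two
roots and an $\ell$-set containing both. The expected number is
\[
O\Bigl(\sum_{i,j}\ell_i\ell_jn^{\ell-s_i-s_j}\Bigr)
=o\Bigl(\sum_i\ell_in^{\ell-s_i}\Bigr).
\]
Fix roots for which both bounds hold. On each $k$-set containing exactly
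one root $S$, let $H$ agree with the corresponding $T_{S,i}$.
Elsewhere let $H$ agree with $T$. The edge count follows.
Every copy of $F$ in $H$ contains a root. If it contains only one, then
it is a copy in the corresponding $T_{S,i}$. This gives the second bound.
\end{proof}

\begin{lemma}\label{lem:split}
Let $1\le q=o(n^k)$ and $\eps>0$. For large $n$ there is a finite list of
links $L_i$, of orders $s_i$, such that $n^{k-s_i}=O_\eps(q)$ and
\[
\sum_i\gain(L_i)n^{k-s_i}\ge(1-\eps)q,\qquad
\sum_i\cost(L_i)n^{f-s_i}\le h_F(n,q)+\eps qn^{f-k}.
\]
\end{lemma}
\begin{proof}
Let $H$ be a minimizer and $T$ a nearest construction.
By \eqref{eq:close}, $|D|=O(q)$ and $T$ is $o(1)$-balanced.
Let $\eps'$ be small in terms of $\eps$. Choose the $\eta_s$ downward so
that $K\theta_s\le\eps'\eta_s$ for all $s$.
Lemma~\ref{lem:kernel} applies, and each kernel satisfies
$\eta_sn^{k-s}\le|D|$.

For a kernel $S$, divide $\Omega_j$ into equal intervals, one for each
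vertex of $V_j\setminus S$. Each has length $(1+o(1))/n$.
Let $\Lambda$ be the union of the boxes that correspond to edges of $H$
containing $S$, and put $L_S=(S,\Lambda)$. Boxes with a repeated interval
have total measure $O(1/n)$. Hence, uniformly in $S$,
\[
\gain(L_S)=g_S/n^{k-s}+o(1),\qquad \cost(L_S)=N_F(H_S)/n^{f-s}+o(1).
\]
We have $e(H)-e(T)\ge q$. Now apply parts (ii) and (iii) of
Lemma~\ref{lem:kernel}. By part (i), the total error in the first sum is at most
\[
\sum_S(K\theta_s+o(1))n^{k-s}\le2\eps'\sum_S\eta_sn^{k-s}
\le2^{k+1}\eps'|D|\le\eps q.
\]
The error in the second sum is at most $n^{f-k}$ times this quantity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
The $\gamma_s$ are nondecreasing by definition. Every link of order at
least $s$ satisfies $\cost(L)\ge\gamma_s\gain(L)$, whatever the sign of its gain.

We prove (i) and (ii) together, with $s=k$ in (i).
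Since $q=o(n^{k-s+1})$, all links in Lemma~\ref{lem:split} have order at
least $s$. Hence $h_F(n,q)\ge((1-\eps)\gamma_s-\eps)qn^{f-k}$.
For the upper bound, take a link $L$ of order $s'\ge s$ with positive
gain and $\cost(L)\le(\gamma_s+\eps)\gain(L)$.
If $q\gg n^{k-s}$, apply Lemma~\ref{lem:build} with
$\lceil(1+\eps)q/(\gain(L)n^{k-s'})\rceil$ copies of $L$, and delete the
surplus edges. By passing to subsequences, the only other case is that
$s=k$ and $q$ is bounded. Then $\gain(L)=1$, and we use $q$ copies of $L$.
Letting $\eps\to0$ proves (i) and (ii).
With Theorem~\ref{thm:main}, part (ii) also gives $\gamma_1>0$.

For (iii), the links in Lemma~\ref{lem:split} again have order at least
$s$. Let $g$ be the total gain of those of order exactly $s$.
Then the others contribute at least
$\gamma_{s+1}\max\{0,(1-\eps)\beta-g-o(1)\}\,n^{f-s}$ to the second sum.
So $h_F(n,q)\ge(\Gamma_s(\beta)-O(\eps))n^{f-s}$.

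Conversely, take a list whose value is within $\eps$ of $\Gamma_s(\beta)$,
and let $g$ be its total gain. Take a link $L$ of order $s'>s$ with
positive gain and $\cost(L)\le(\gamma_{s+1}+\eps)\gain(L)$.
Apply Lemma~\ref{lem:build} with each link of the list once, and with
\[
\bigl\lceil(\max\{0,\beta-g\}+\eps)\,n^{s'-s}/\gain(L)\bigr\rceil
\]
copies of $L$. The result has at least $p(n)+q$ edges.
We may assume $\beta-g\le\beta$, since links of negative gain can be
dropped. So it has at most $(\Gamma_s(\beta)+O(\eps))n^{f-s}$ copies of $F$.
\end{proof}

\section{A counterexample without exceptional vertices}\label{sec:counter}
We prove Theorem~\ref{thm:counter}. The $3$-graph $F$ is designed so that
all edges through one pair can be rebuilt with a bounded loss.
Thus it is not stable at scale $n$.

\subsection{The hypergraph and its colorings}
Let $\Phi$ be the Fano plane. It has no proper $2$-coloring.
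Each vertex of $F$ has a \emph{label} in $V(\Phi)$ and a \emph{color} in
$\{0,1\}$. For each point $v$ and color $\sigma$, take a class
$C_{v,\sigma}$ of four vertices with that label and color.
These $56$ vertices form the \emph{core}. Three core vertices form an
edge if their labels form a line and their colors are not all equal.

Add vertices $u_1,u_2,u_3$ of color $0$ and $z_1,\ldots,z_5$ of color
$1$, with the edges
\begin{equation}\label{eq:six}
u_1u_2u_3,\quad u_1u_2z_1,\quad u_1u_3z_2,\quad u_1u_3z_3,\quad
u_2u_3z_4,\quad u_2u_3z_5.
\end{equation}
Label them so that each of these edges is mapped onto the same line.
Finally, let $y$ be one of the eight new vertices, with label $v$ and
color $\sigma$. Choose a line $\{v,v',v''\}$ and a perfect matching
between $C_{v',1-\sigma}$ and $C_{v'',1-\sigma}$. Add the four edges
formed by $y$ and a pair of this matching.

This defines $F$, with $f=64$. The labels show that $F$ lies in a blow-up
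of $\Phi$. In the given coloring $\chi$, the only monochromatic edge is
$u_1u_2u_3$. The next proof is a product coloring argument, as in~\cite{GL}.

\begin{lemma}\label{lem:color}
Consider a $2$-coloring of $V(F)$ in which some pair of vertices lies in
every monochromatic edge. Then the coloring is $\chi$ or $1-\chi$.
\end{lemma}
\begin{proof}
Let $\tau_v(\sigma)$ be a color that occurs at least twice on
$C_{v,\sigma}$. There are no two disjoint monochromatic edges.
So, for every line $\{v,v',v''\}$ and every nonconstant
$(\sigma,\sigma',\sigma'')$, the triple
$(\tau_v(\sigma),\tau_{v'}(\sigma'),\tau_{v''}(\sigma''))$ is nonconstant.

Each map $\tau_v$ is a bijection or a constant. Suppose that a line does
not carry both constant maps. Then its three maps have a common value.
We can attain this value with a nonconstant input unless the three maps
are the same bijection. So every line carries both constants, or one
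bijection three times.

Let $Z$ be the set of points whose maps are bijections. A line with two
points in $Z$ lies in $Z$. Hence $Z$ is empty, a point, a line, or the
whole plane. In the first three cases, color the points outside $Z$ by
their constants, and color $Z$ with both colors if it is a line.
This gives a proper $2$-coloring of $\Phi$, which is impossible.
So all $\tau_v$ are the same bijection. We may assume it is the identity.

A core vertex whose color differs from $\chi$ would lie in two
monochromatic edges with no other common vertex. So the coloring agrees
with $\chi$ on the core. The same argument now applies to the other eight vertices.
\end{proof}

In particular, $F$ has no proper $2$-coloring. So $F$ is not $3$-partite,
and $\BB(n)$ is $F$-free.

\subsection{Exact uniqueness}
Put $b(n)=e(\BB(n))=\lfloor n^2/4\rfloor(n-2)/2$.
Every Fano-free $3$-graph with $b(n)-o(n^3)$ edges is within $o(n^3)$
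changes of $\BB(n)$, by F\"uredi and Simonovits~\cite{FS} and Keevash and
Sudakov~\cite{KS}. By \eqref{eq:blow}, the same is true for $F$-free
$3$-graphs. So the next lemma shows that $F$ is stable.

\begin{lemma}\label{lem:unique}
For large $n$, every $F$-free $3$-graph $H$ with $n$ vertices and at
least $b(n)$ edges is $\BB(n)$.
\end{lemma}
\begin{proof}
Delete vertices one at a time while the current order $m$ allows a vertex
of degree less than $b(m)-b(m-1)$. Each deletion increases the excess of
the size over $b(m)$. As this excess is at most $\binom m3$, the process
stops at some $m\ge n^{1/4}$. It therefore suffices to prove the lemma
when the minimum degree is at least $b(n)-b(n-1)=(3/8+o(1))n^2$.

Let $T$ be a complete bipartite $3$-graph nearest to $H$, with parts
$A,B$. Then $|H\sd T|=o(n^3)$, and both parts have size $(1/2+o(1))n$.
Call the members of $T\setminus H$ missing.

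\begin{claim}\label{cl:vertex}
Every vertex lies in $o(n^2)$ members of $H\sd T$.
\end{claim}
Let $L$ be the link graph of a vertex $v$. Suppose that $L[A]$ and $L[B]$
both have $\Omega(n^2)$ edges. Let $A'$ be the set of vertices of $A$
with fewer than $n/100$ neighbors in $B$ in the graph $L$.
Define $B'$ symmetrically.

Suppose that $L[A\setminus A']$ has $\Omega(n^2)$ edges. Map $u_1$ to $v$
and $u_2u_3$ to one of these edges. Map $z_1$ to an $L$-neighbor of the
image of $u_2$ in $B$. Map $z_2,z_3$ to $L$-neighbors of the image of
$u_3$ in $B$. Map the matching attached to $u_1$ into $L[B]$.
Map the remaining vertices of colors $0$ and $1$ into $A$ and $B$,
respectively. There are $\Omega(n^{f-1})$ such injections, and only
$o(n^{f-1})$ use a missing edge. So $H$ contains $F$, a contradiction.

Hence $L[A\setminus A']$ has $o(n^2)$ edges, and by symmetry so does
$L[B\setminus B']$. Put $\alpha=|A'|/|A|$ and $\beta=|B'|/|B|$. Then
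\[
e(L)\le\frac{n^2}4\Bigl(\alpha-\frac{\alpha^2}2+\beta-\frac{\beta^2}2
+(1-\alpha)(1-\beta)\Bigr)+\frac{n^2}{100}+o(n^2).
\]
The bracket equals $1-(\alpha-\beta)^2/2$. This contradicts the degree bound.

So one of $L[A],L[B]$ has $o(n^2)$ edges. By the degree bound, $L$ is then
within $o(n^2)$ changes of the link of a vertex of $T$.
Moving $v$ cannot bring $T$ closer to $H$, and the claim follows.

For a pair in $A$, count the vertices of $B$ that extend it to an edge of
$H$. Let $G_0$ be the graph of pairs for which this number is $0$.
Let $G_1$ be the graph of pairs for which it is between $1$ and $4$.
By Claim~\ref{cl:vertex}, $G_1$ has maximum degree $o(n)$.

\begin{claim}\label{cl:edge}
Every edge of $H[A]$ contains an edge of $G_0$ or two edges of $G_1$.
\end{claim}
Otherwise we can embed the six edges \eqref{eq:six}, with $u_1u_2u_3$ on
the given edge and the $z_i$ in $B$. Indeed, place $u_1u_2$ on the pair of
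$G_1$ if there is one, and choose $z_1,\ldots,z_5$ in order.
Map the core into $A$ and $B$ according to its colors.
There are $\Omega(n^{56})$ ways to do this. Every further edge of $F$
contains at most one of the eight fixed vertices.
By Claim~\ref{cl:vertex}, only $o(n^{56})$ of the maps use a missing edge.
This gives a copy of $F$ and proves the claim.

Let $d(v)$ denote degrees in $G_0$, and put $\pi=\sum_{v\in A}\binom{d(v)}2$.
The graph $G_0$ has at most $\pi/3$ triangles. By inclusion--exclusion, at
most $(|A|-2)e(G_0)-2\pi/3$ triples of $A$ contain an edge of $G_0$.
At most $o(n)e(G_1)$ triples contain two edges of $G_1$.
On the other hand, at least $|B|e(G_0)+(|B|-4)e(G_1)$ missing edges have
two vertices in $A$. Let $g_A$ be $e(H[A])$ minus the number of missing
edges with two vertices in $A$. Then
\begin{equation}\label{eq:gA}
g_A\le(|A|-|B|-2)\,e(G_0)-\frac13\sum_{v\in A}d(v)(d(v)-1)-e(G_1).
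\end{equation}
Define $g_B$ symmetrically, so that $e(H)=e(T)+g_A+g_B$.

We may assume that $t=|A|-|B|\ge0$. Then $g_B\le0$. If $t\ge2$, then
\[
g_A\le\sum_{v\in A}\Bigl(\frac{3t-4}6\,d(v)-\frac{d(v)^2}3\Bigr)
\le\frac{(3t-4)^2}{48}|A|\le\Bigl(\frac3{32}+o(1)\Bigr)(t^2-1)n.
\]
But $b(n)-e(T)\ge(t^2-1)(n-2)/8$. So $e(H)<b(n)$, a contradiction.
Hence $t\le1$ and $T=\BB(n)$. Now $g_A,g_B\le0$, and both must vanish.
By \eqref{eq:gA}, $G_0$ and $G_1$ are empty on both sides.
Claim~\ref{cl:edge} gives $H\subseteq T$, so $H=T$.
\end{proof}

\subsection{The competing construction}
\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $A,B$ be the parts of $\BB(n)$, with $t=|A|-|B|\in\{0,1\}$.
A copy of $F$ in any $3$-graph on $A\cup B$ induces a $2$-coloring of $F$.

First add one triple to $\BB(n)$. By Lemma~\ref{lem:color}, every copy
induces $\chi$ or $1-\chi$, and maps $u_1u_2u_3$ onto the new triple.
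Conversely, every such injection is a copy. Hence
\[
c(n,F)=(6+o(1))(n/2)^{f-3}.
\]

Next fix $v,v'\in A$ and a set $Z\subseteq B$ of size $q+2-t$.
In $\BB(n)$, replace the edges containing $vv'$ by all triples $vv'y$ with
$y\in(A\setminus\{v,v'\})\cup Z$. The result has
$b(n)+|A|-2+|Z|-|B|=b(n)+q$ edges.
Lemma~\ref{lem:color} applies to every copy of $F$ in it.
So two of $u_1,u_2,u_3$ are mapped to $v,v'$, and each $z_i$ that forms
an edge with them is mapped into $Z$.
The pair $u_1u_2$ gives at most $(2|Z|+o(1))(n/2)^{f-3}$ copies.
Each other pair forces two vertices into $Z$ and gives $O(n^{f-4})$ copies.
Therefore $h_F(n,q)\le(2q+4+o(1))(n/2)^{f-3}$, as required.
\end{proof}

\section{Further results}\label{sec:further}
We verify full stability for two classes, compute the constants for the
Fano plane, and deduce Corollary~\ref{cor}.

\begin{proposition}\label{prop:degree}
Let $P$ be proper, and suppose that all constructions are $F$-free.
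If $F$ is degree-stable with respect to $P$, then $F$ is fully stable.
\end{proposition}
\begin{proof}
Add a vertex to an optimal construction of order $m-1$, in the part of a
vertex of maximum degree. This shows that
$p(m)-p(m-1)\ge(\lambda_P(x)-o(1))\binom{m-1}{k-1}$.

Let $H$ be $F$-free with $e(H)\ge p(n)-d$, where $0\le d\le\delta n^k$ and
$\delta$ is small. Delete vertices one at a time while the degree
condition fails. There are constants $c_2,m_0$ such that a deletion at
order $m>m_0$ increases the excess of the size over $p(m)$ by at least
$c_2m^{k-1}$. If the order reached $m_0$, the excess would be
$\Omega(n^k)$, which is impossible.

So we stop at a subgraph $H'$ of a construction $T'$, of some order
$m>m_0$. Since $e(H')\le p(m)$, we get $c_2\sum_{i=m+1}^ni^{k-1}\le d$.
Also $|T'\setminus H'|\le p(m)-e(H')\le d$.
At most $\sum_{i=m+1}^ni^{k-1}$ sets of size $k$ contain a deleted vertex.
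Hence $\dist(H)\le(1+1/c_2)d$, and \eqref{eq:scale} holds for every $j$.
\end{proof}

\begin{proposition}\label{prop:exp}
Let $Q$ be color-critical with $\chi(Q)=r+1>k$. Then $Q^{+k}$ is fully
stable with respect to the pattern of all $k$-subsets of $[r]$.
\end{proposition}
\begin{proof}
The pattern is proper by Maclaurin's inequality. A copy of $Q^{+k}$ in a
construction would give a proper $r$-coloring of $Q$.
We check condition (b) of Theorem~\ref{thm:main}.
The $k$-graph $K_{r+1}^{+k}$ is stable at scale $n^k$; see~\cite{Sim} for
$k=2$ and~\cite{Pikhurko} for $k\ge3$. Since $Q^{+k}$ lies in a blow-up of
it, \eqref{eq:blow} gives the same for $Q^{+k}$.

Let $uu'$ be a critical edge of $Q$, and fix a proper $r$-coloring of
$Q-uu'$. Let $H$ be $Q^{+k}$-free and differ from an optimal construction
$T$ only in $k$-sets containing $S$. Suppose that
$e(H)\ge p(n)-\delta n^{k-s}$, where $s=|S|$.

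Let $s\ge2$. An edge of $H\setminus T$ has two vertices in one part.
We could map $u,u'$ to them and embed the rest of $Q^{+k}$ greedily in
$T$. No other edge of this copy contains $S$.
So $H\subseteq T$ and $\dist(H)\le\delta n^{k-s}$.

Let $S=\{v\}$. No edge through $v$ has two other vertices in one part.
Otherwise the same embedding works with $v$ as a private vertex.
Suppose that, for each $i$, at least $\eps n^{k-1}$ edges through $v$ meet
$V_i\setminus\{v\}$. Map $u$ to $v$. Greedily choose edges through $v$,
disjoint outside $v$, that supply the neighbors of $u$ in the required
parts. The rest of $Q^{+k}$ embeds in $T-v$, a contradiction.
So the condition fails for some $i$. Move $v$ to $V_i$ to obtain $T'$.
Then $|H\setminus T'|\le\eps n^{k-1}$ and $e(T')\le p(n)$.
Hence $\dist(H)\le(2\eps+\delta)n^{k-1}$.
\end{proof}

\begin{proposition}\label{prop:fano}
For the Fano plane and the pattern of $\BB(n)$, we have
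$\gamma_1=\gamma_2=\gamma_3=105/8$.
\end{proposition}
\begin{proof}
Call the parts $A$ and $B$. Add one triple inside $A$. There are $42$
ways to map a line onto it. The other lines are properly colored exactly
when at most one of the other four points lies in $A$.
So $\gamma_3=42\cdot5/16=105/8$.

For a link of order $2$, a copy uses exactly one edge through $S$, and
its type is not in $P$. So the cost is
$\gamma_3|\Lambda\setminus\Lambda_0|$, and $\gamma_2=\gamma_3$.

Consider a link of order $1$. Let $\alpha,\beta,\rho$ be the densities of
$\Lambda$ on pairs of types $AA$, $BB$ and $AB$.
Its gain is $(\alpha+\beta+2\rho-3)/8$.
The lines through a point split the other six points into three pairs.
We claim that the remaining four lines are properly colored exactly when
one pair lies in $A$ and another lies in $B$.
This is sufficient, since each of these lines meets all three pairs.
If one pair lies in $A$ and none lies in $B$, take a point of $A$ from
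each other pair; their line lies in $A$. The case with $A$ and $B$
exchanged is the same. If all three pairs are split, a proper coloring
would extend to the whole plane. This proves the claim.
The three pairs are disjoint, so
\[
\cost(L)=7\cdot2^{-6}\bigl(3\alpha^2\beta+3\alpha\beta^2+12\alpha\beta\rho\bigr).
\]
Put $y=\alpha+\beta-1$ and $z=2-2\rho$. If the gain is positive, then
$0\le z<y\le1$. Since $\alpha\beta\ge y$,
\[
\frac{\cost(L)}{\gain(L)}\ge\frac{21}8\cdot\frac{y(y+5-2z)}{y-z}\ge\frac{105}8.
\]
The last step holds because $y(y+5-2z)-5(y-z)=y^2+z(5-2y)\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first assertion is Proposition~\ref{prop:degree}.
The $3$-graph $F_5$ is degree-stable with respect to the pattern
$\{123\}$~\cite{LRW}. The $3$-graph $F_{3,2}$ is degree-stable with
respect to $\{112\}$~\cite{FPS}, and the Fano plane with respect to
$\{112,122\}$~\cite{FS}. In each case the constructions are $F$-free, and
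$\lambda_P$ has a unique maximizer, which is positive and nondegenerate.
Expansions are covered by Proposition~\ref{prop:exp}.
Two edges of the Fano plane, or of an expansion, share at most one vertex.
The ranges now follow from Theorem~\ref{thm:exact} and Lemma~\ref{lem:Q}.
For the Fano plane, Proposition~\ref{prop:fano} gives
$\Gamma_s(\beta)=105\beta/8$ for $s=1,2$. Apply Theorem~\ref{thm:asym}.
\end{proof}

Two cases lie outside these results. For $q=\Theta(n^k)$ we obtain only
the order of $h_F(n,q)$. We also do not treat extremal $k$-graphs with
exceptional vertices. There, \cite{ZLTH} shows that $q\,c(n,F)$ need not
even have the correct order.

\end{document}
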